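\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\reg}{\mathrm{reg}}

\title[Images of K-trivial varieties]{Images of K-trivial varieties \\ and bend-and-break on the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification}: 14J32, 14M22.\newline
\indent \emph{Keywords}: Calabi-Yau varieties, rational connectedness, uniruled divisors.}

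\begin{document}

\begin{abstract}
Lazi\'c and Peternell proved that a projective manifold dominated by a Calabi-Yau or an irreducible symplectic variety is rationally connected, provided the map lowers the dimension or ramifies in codimension one. We give a short proof, by applying bend-and-break to the fibre square of the map. It needs no Minimal Model Program, no semistability and no extension theorem for differential forms. By a separate argument, we also shorten the proof of their theorem on uniruled divisors in manifolds covered by elliptic curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note is about the varieties which can be dominated by a complex Calabi-Yau or irreducible symplectic variety, possibly singular. In response to a question of Bogomolov, Lazi\'c and Peternell obtained the following result \cite[Theorem A]{LP18}, and our aim is to give a simpler proof of it.

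\begin{thmA}\label{thm:A}
Let $f\colon X\dashrightarrow Y$ be a dominant rational map from a Calabi-Yau or irreducible symplectic variety to a projective manifold. Then $Y$ is rationally connected in each of the following cases:
\begin{enumerate}
\item[(i)] $\dim Y<\dim X$;
\item[(ii)] $\dim Y=\dim X$ and $f$ is ramified in codimension $1$.
\end{enumerate}
\end{thmA}

The definitions are recalled in Section \ref{sec:prelim}, and the theorem is proved in Section \ref{sec:ratconn}.

We keep the plan of \cite{LP18}: reduce by \cite{GHS03,BDPP13} to the case where $K_Y$ is pseudoeffective, show that $f^*K_Y$ is torsion, and find a forbidden differential form on a cover of $X$. In \cite{LP18} this plan is carried out with $\Q$-factorialisations, hence with the Minimal Model Program, together with the semistability of the sheaves $\Omega_X^{[p]}$, the extension theorem of \cite{GKKP11} and Nakayama's divisorial Zariski decomposition. Two other routes to (i) are available. One is the splitting theorem of Koll\'ar and Larsen \cite[Theorem 14]{KL09}, which rests on the positivity of Hodge bundles. The other is the stability of the tangent sheaf of $X$, which rests on the holonomy of singular Ricci-flat metrics \cite{GGK19}.

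In place of these tools we use one observation. Let $\sF\subseteq T_X$ be the foliation by the fibres of $f$. Along the diagonal, the normalised fibre square $X\times_YX$ has tangent bundle $T_X\oplus\sF$. If $\sF$ had positive degree on a general complete intersection curve, then bend-and-break would give rational curves on the fibre square, and their projections would cover $X$. The resulting inequality settles (ii) at once, and in case (i) it forces $f^*K_Y$ to be torsion.

Thus, besides \cite{GHS03,BDPP13} and textbook complex geometry, we quote only the theorem of Miyaoka and Mori \cite{MM86}, on which the uniruledness criterion of \cite{BDPP13} already depends.

\medskip

The other theme of \cite{LP18} is the existence of rational curves on manifolds covered by elliptic curves; for the case of fibrations see also \cite{DFM19,Ane18}. In Section \ref{sec:elliptic}, which is independent of the proof of Theorem \ref{thm:A}, we show:

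\begin{thmA}\label{thm:B}
Let $X$ be a projective manifold of dimension at least $2$ which has a covering family of elliptic curves.
\begin{enumerate}
\item[(i)] If no prime divisor on $X$ is uniruled, then $H^0(X,S^mT_X)\neq0$ for some $m>0$.
\item[(ii)] If $X$ is Calabi-Yau or hyperk\"ahler, then some prime divisor on $X$ is uniruled.
\end{enumerate}
\end{thmA}

Part (ii) is \cite[Theorem D]{LP18}. The proof there constructs a multivalued vector field by weak semistable reduction, and concludes by a flatness criterion for stable bundles. We write such a vector field down from a Weierstrass equation and take a norm.

\section{Preliminaries}\label{sec:prelim}

All varieties are defined over $\C$. A \emph{reflexive form} on a normal variety is a regular differential form on its smooth locus. By Hartogs' theorem, it is enough to give such a form outside a closed set of codimension at least $2$. A \emph{quasi-\'etale cover} is a finite surjective morphism of normal varieties which is \'etale in codimension $1$. As in \cite{LP18}, we use the following notions from \cite{GKP16}.

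\begin{dfn}\label{dfn:CY}
A normal projective variety $X$ with canonical singularities and $\omega_X\simeq\OO_X$ is:
\begin{enumerate}
\item[(a)] \emph{Calabi-Yau} if no quasi-\'etale cover of $X$ has a non-zero reflexive $q$-form with $0<q<\dim X$;
\item[(b)] \emph{irreducible symplectic} if it has a reflexive $2$-form $\sigma$, non-degenerate on $X_\reg$, whose pullback generates the algebra of reflexive forms on every quasi-\'etale cover of $X$.
\end{enumerate}
\end{dfn}

A dominant rational map $f\colon X\dashrightarrow Y$ to a manifold of the same dimension is \emph{ramified in codimension $1$} if its Jacobian determinant vanishes at some smooth point of $X$ where $f$ is defined. The definition in \cite[Section 3]{LP18} is more restrictive, since it asks for such points over the general points of a divisor in $Y$.

The proof of Theorem \ref{thm:A} relies on the following three results.

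\begin{thm}[{\cite[Section IV.5]{Kol96}, \cite[Corollary 1.4]{GHS03}}]\label{thm:GHS}
A uniruled projective manifold $Y$ which is not rationally connected has a dominant rational map to a non-uniruled projective manifold $Y'$ with $0<\dim Y'<\dim Y$.
\end{thm}

\begin{thm}[{\cite[Corollary 0.3]{BDPP13}}]\label{thm:BDPP}
If a projective manifold $Y$ is not uniruled, then $K_Y$ is pseudoeffective.
\end{thm}

\begin{thm}[{\cite{MM86}, \cite[Theorem II.5.8]{Kol96}}]\label{thm:MM}
Let $Z$ be a normal projective variety and let $C\subseteq Z_\reg$ be an irreducible projective curve with $K_Z\cdot C<0$. Then every point of $C$ lies on a rational curve in $Z$.
\end{thm}

We also record a standard fact about divisors of degree zero.

\begin{lem}\label{lem:torsion}
Let $X$ be a projective variety of dimension $n$ with a very ample divisor $H$. Let $\pi\colon X'\to X$ be a projective resolution which is an isomorphism over a dense open set $U$ with $H^0(U,\Omega^1_U)=0$. If $D$ is a pseudoeffective divisor on $X'$ with $D\cdot(\pi^*H)^{n-1}=0$, then $\OO_{X'}(D)$ is torsion on $\pi^{-1}(U)$.
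\end{lem}

\begin{proof}
Choose a closed positive current $\Theta\in c_1(D)$, and let $\omega\in c_1(\pi^*H)$ be the pullback of the Fubini-Study form. The positive measure $\Theta\wedge\omega^{n-1}$ has mass zero and $\omega$ is K\"ahler on $\pi^{-1}(U)$, so $\Theta$ vanishes there. By the support theorem \cite[III.2.11 and III.2.14]{Dem12}, $\Theta$ is a real linear combination of the prime divisors $E_i\subseteq X'\setminus\pi^{-1}(U)$. The classes $c_1(D)$ and $c_1(E_i)$ are rational, hence there are integers $m>0$ and $b_i$ with
$$\textstyle c_1\big(mD-\sum b_iE_i\big)=0\quad\text{in }H^2(X',\Z).$$
Since $X'$ has no non-zero $1$-forms, we have $H^1(X',\OO_{X'})=0$, and therefore $mD\sim\sum b_iE_i$.
\end{proof}

\section{Rational connectedness}\label{sec:ratconn}

We begin with the inequality mentioned in the introduction. It is a weak relative of Miyaoka's generic semipositivity theorem \cite{Miy87}, and its interest lies in the short proof. The idea of passing to the graph of a foliation is taken from \cite{BM16,CP19}. A different use of bend-and-break for relative canonical bundles appears in \cite[Section 8]{Cam10}.

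\begin{lem}\label{lem:square}
Let $X$ be a projective variety, let $U\subseteq X_\reg$ be open, and let $f\colon U\to Y$ be a dominant morphism to a smooth variety. Assume that the sheaf $\sF:=\ker(df\colon T_U\to f^*T_Y)$ is a subbundle of $T_U$. Let $C\subseteq U$ be a smooth irreducible projective curve, and assume that some point $x\in C$ lies on no rational curve in $X$. Then
$$\deg(T_U\oplus\sF)|_C\leq0.$$
\end{lem}

\begin{proof}
Set $n=\dim X$ and $d=\dim Y$, and let $V\subseteq U$ be the dense open set on which $f$ is smooth. Then $V\times_YV$ is smooth of pure dimension $2n-d$. Let $Z\subseteq X\times X$ be the closure of its connected component containing the diagonal, and let $\widetilde Z\to Z$ be the normalisation. We claim that the diagonal map lifts to a holomorphic map $\delta\colon U\to\widetilde Z_\reg$ with
\begin{equation}\label{eq:tangent}
\delta^*T_{\widetilde Z}\simeq T_U\oplus\sF.
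\end{equation}

Granting this, suppose that $\deg(T_U\oplus\sF)|_C>0$. Then $K_{\widetilde Z}\cdot\delta(C)<0$, and Theorem \ref{thm:MM} gives a rational curve through $\delta(x)$. As $\widetilde Z\to X\times X$ is finite, one of the two projections maps it onto a rational curve through $x$, contrary to the assumption.

To prove the claim, note that $\sF$ is closed under the Lie bracket, because this is so on $V$. By the Frobenius theorem, $U$ is covered by polydiscs $B$ on which $\sF$ is the relative tangent bundle of a coordinate projection $h\colon B\to\C^d$. The set
$$\Gamma_B:=\{(p,q)\in B\times B\mid h(p)=h(q)\}$$
is a connected closed submanifold of $B\times B$ of dimension $2n-d$. Its subset $\Gamma_B\cap(V\times V)$ is the complement of a proper analytic set, hence dense and connected. This subset meets the diagonal, and it lies in $V\times_YV$ since $f$ is constant on the fibres of $h$. Thus $\Gamma_B\subseteq Z$, and by dimension $\Gamma_B$ is an irreducible component of the analytic set $Z\cap(B\times B)$.

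Normalisation separates irreducible components and does not change smooth ones, so $\Gamma_B\hookrightarrow Z$ lifts to an open embedding $j_B\colon\Gamma_B\to\widetilde Z$. The maps $p\mapsto j_B(p,p)$ agree at all $p\in V$, because $Z$ is smooth at $(p,p)$. By continuity they glue to the required map $\delta$. Finally, the differential of $\widetilde Z\to X\times X$ identifies $\delta^*T_{\widetilde Z}$ with
$$\{(u,v)\in T_U\oplus T_U\mid u-v\in\sF\},$$
as one sees on each $\Gamma_B$. This gives \eqref{eq:tangent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $Y$ is not rationally connected. If $Y$ is uniruled, we replace it by the manifold $Y'$ from Theorem \ref{thm:GHS}, and then (i) holds. So we may assume that $Y$ is not uniruled, and $K_Y$ is pseudoeffective by Theorem \ref{thm:BDPP}. Set $n=\dim X$ and $d=\dim Y>0$.

\medskip

\emph{Step 1.}
Let $\pi\colon X'\to X$ be a projective resolution such that $g:=f\circ\pi$ is a morphism. A torsion free sheaf on a normal variety is locally free in codimension $1$. Hence there is an open set $U\subseteq X_\reg$, with complement of codimension at least $2$ in $X$, over which $\pi$ is an isomorphism and $\sF:=\ker(df)$ is a subbundle of $T_U$. Set $\sL:=(f|_U)^*\omega_Y$.

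The map $T_U/\sF\to f^*T_Y$ is generically an isomorphism, so its determinant defines an effective divisor $R$ on $U$. Since $\det T_U$ is trivial, we get
\begin{equation}\label{eq:det}
\det\sF\simeq\sL\otimes\OO_U(R).
\end{equation}
In case (ii) we have $\sF=0$, and $R\neq0$ is the ramification divisor.

\medskip

\emph{Step 2.}
As $X$ has canonical singularities and $\omega_X\simeq\OO_X$, the manifold $X'$ carries a non-zero $n$-form. So $X$ is not uniruled, and its rational curves lie in a countable union of proper closed subsets. Let $H$ be very ample on $X$ and let $C$ be the intersection of $n-1$ very general members of $|H|$. Then $C\subseteq U$ and Lemma \ref{lem:square} applies to $C$. Together with \eqref{eq:det}, it gives
$$g^*K_Y\cdot(\pi^*H)^{n-1}+R\cdot C=\deg\sF|_C\leq0.$$
The first term is non-negative because $g^*K_Y$ is pseudoeffective. The second is the $H$-degree of the closure of $R$, so it is positive unless $R=0$. Hence both terms vanish, and $R=0$. This excludes case (ii).

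Therefore $0<d<n$, and $H^0(U,\Omega^1_U)=0$ by Definition \ref{dfn:CY}. Now Lemma \ref{lem:torsion}, applied to $D=g^*K_Y$, shows that $\sL$ is torsion.

\medskip

\emph{Step 3.}
Choose a connected finite \'etale cover $\rho\colon\widetilde U\to U$ on which $\sL$ becomes trivial. The inclusion $\sL\subseteq\Omega^d_U$ sends a generator of $\rho^*\sL$ to a non-zero $d$-form $\eta$ on $\widetilde U$. The normalisation of $X$ in the function field of $\widetilde U$ is a quasi-\'etale cover of $X$, and $\eta$ is a reflexive form on it. If $X$ is Calabi-Yau, this is a contradiction.

If $X$ is irreducible symplectic, set $\tau:=\rho^*\sigma$. Then $d=2k$ and $\eta=c\,\tau^k$ for some $c\in\C^*$. Since $d<n$, there is a non-zero tangent vector $v\in\rho^*\sF$. Locally $\eta$ is a multiple of a form pulled back from $Y$, so $\iota_v\eta=0$, that is, $\iota_v\tau\wedge\tau^{k-1}=0$. Multiplying by $\tau^{n/2-k}$ we obtain $\iota_v(\tau^{n/2})=0$. This is impossible, because $\tau^{n/2}$ is a volume form.
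\end{proof}

\section{From elliptic curves to symmetric tensors}\label{sec:elliptic}

We turn to Theorem \ref{thm:B}. As in \cite{LP18}, a family of elliptic curves is one whose general member is irreducible with normalisation of genus $1$.

Let $K$ be a finitely generated field over $\C$ and let $E$ be an elliptic curve over $K$, with function field $M$. Given an equation $y^2=x^3+ax+b$ for $E$, set
$$\xi:=y\frac{d}{dx}\in\mathrm{Der}_K(M),\qquad\Delta:=4a^3+27b^2,$$
and consider the non-zero symmetric tensor
$$\theta:=\Delta^{-1}\xi^{12}\in S^{12}_M\,\mathrm{Der}_\C(M).$$
Any other such equation arises from a substitution $(x,y)\mapsto(u^2x,u^3y)$ with $u\in K^*$, which multiplies $\xi$ by $u$ and $\Delta$ by $u^{12}$. Hence $\theta$ is independent of the equation.

To locate the poles of $\theta$ we need two classical facts. Let $A\supseteq\C$ be a discrete valuation ring with fraction field $K$ and residue field $k$, and let $\sE$ be the minimal proper regular model of $E$ over $A$.
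\begin{enumerate}
\item[(a)] Either all components of the geometric special fibre of $\sE$ are rational curves, or $\sE$ is a smooth Weierstrass model with $a,b\in A$ and $\Delta\in A^*$. This follows from the Kodaira-N\'eron classification \cite[Theorem IV.8.2]{Sil94}.
\item[(b)] If a discrete valuation of $M$ is centred at a closed point of $\sE$ and its residue field is transcendental over $k$, then this residue field is $k'(t)$ for a finite extension $k'$ of $k$, see \cite[Proposition 3]{Abh56}.
\end{enumerate}

\begin{lem}\label{lem:poles}
Let $P$ be a prime divisor on a normal variety with function field $M$, and let $\OO_P\subseteq M$ be its local ring. If $P$ is not uniruled, then $E$ has an equation for which $\Delta\in\OO_P^*$ and $\xi(\OO_P)\subseteq\OO_P$.
\end{lem}

\begin{proof}
The vector field $\xi$ is regular on every smooth Weierstrass model, being dual to the generator $dx/y$ of the relative cotangent sheaf. If $K\subseteq\OO_P$, then $\OO_P$ is the local ring of a closed point of $E$, and any equation will do.

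Otherwise $A:=\OO_P\cap K$ is a discrete valuation ring. Its residue field $k$ has transcendence degree less than $\operatorname{trdeg}_\C K=\dim P$, so $\C(P)$ is transcendental over $k$. Since $P$ is not uniruled, no finite extension of $\C(P)$ has the form $k'(t)$ with $k'$ finite over $k$. By properness, $\OO_P$ has a centre on the special fibre of $\sE$, and by (b) this centre is not a closed point. Thus $\OO_P$ is the local ring of a component of the special fibre. The first alternative in (a) is then impossible, and the second provides the equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Set $n=\dim X$. Cutting the parameter space $T$ of the family by general hyperplanes, we may assume that $\dim T=n-1$. The normalised generic member acquires a point over a finite extension $K$ of $\C(T)$, and so becomes an elliptic curve $E$. Its function field $M$ is a finite extension of $\C(X)$, say of degree $e$, and
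$$\mathrm{Der}_\C(M)=M\otimes_{\C(X)}\mathrm{Der}_\C\big(\C(X)\big).$$
Let $s$ be the product, in the symmetric algebra, of the $e$ conjugates of $\theta$ over $\C(X)$. Then $s$ is a non-zero rational section of $S^{12e}T_X$.

For (i), it is enough to show that $s$ has no pole along a non-uniruled prime divisor $D\subseteq X$. Pick $z_1,\dots,z_n\in\OO_{X,D}$ whose differentials form a local basis of $\Omega^1_X$. Then
$$\theta=\Delta^{-1}\Big(\sum_i\xi(z_i)\frac{\partial}{\partial z_i}\Big)^{12}$$
is a polynomial in the $\partial/\partial z_i$ whose coefficients do not depend on the equation of $E$. On the normalisation of $X$ in $M$, no prime divisor $P$ over $D$ is uniruled. By Lemma \ref{lem:poles}, the coefficients of $\theta$ lie in $\OO_P$ for every such $P$, so they are integral over $\OO_{X,D}$. The coefficients of $s$ are then integral over $\OO_{X,D}$ as well. As they lie in $\C(X)$, they belong to $\OO_{X,D}$.

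In (ii), the fundamental group of $X$ is finite by \cite{Bea83}. By a theorem of Kobayashi \cite{Kob80}, a simply connected compact K\"ahler manifold $W$ with $c_1(W)=0$ satisfies $H^0(W,S^mT_W)=0$ for all $m>0$. Applying this to the universal cover of $X$, we get $H^0(X,S^mT_X)=0$ for all $m>0$, and (ii) follows from (i).
\end{proof}

\end{document}
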